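\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\Ep}{\mathrm{E}}
\newcommand{\op}{\mathrm{op}}
\renewcommand{\Pr}{\mathrm{P}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title[]{Honest and adaptive confidence bands in graphon estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines how narrow an honest confidence band for the edge probabilities of a network can be. The band must cover all but a fixed fraction of the edge probabilities with a prescribed probability. Suppose that there are $n$ nodes, that edge probabilities are at most $\rho$, and that coverage is required over all block models with $K \leq n/(\log n)^{2}$ blocks. We show that the optimal squared width over models with $k \leq K$ blocks is, up to constants,
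\[
\rho^{2} \wedge \rho \left( \frac{k^{2}}{n^{2}} + \frac{\log K}{n} + \frac{K\sqrt{\log K}}{n^{3/2}} \right).
\]
One band attains this rate for all $k$, and its coverage holds in finite samples. In contrast, honest confidence balls for dense networks cannot adapt at all. We also find the optimal width for H\"older graphons. Starting from smoothness $\alpha_{0} < 1$, adaptation extends up to $\min\{\alpha_{0}/(1-\alpha_{0}), 3\alpha_{0}/(2+\alpha_{0})\}$ and no further.
\end{abstract}

\maketitle

\section{Introduction}

A network is usually observed only once, and a basic task is to recover from this observation the probabilities with which its edges were formed. The standard nonparametric approach approximates these probabilities by a stochastic block model whose blocks are chosen from the data \citep{WoOl13,GaLuZh15,KlTsVe17}. This task is known as \textit{graphon estimation}; see \cite{GaMa21} for a survey.

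The setting of this paper is as follows. Let $\mE = \{ (i,j) : 1 \leq i < j \leq n \}$ and $N = n(n-1)/2$. We observe independent random variables
\begin{equation}
A_{e} \sim \mathrm{Bernoulli}(\theta_{e}), \quad e \in \mE, \qquad \theta \in [0,\rho]^{\mE},
\label{eq: model}
\end{equation}
where $\rho \in (0,1]$ is a known bound that may depend on $n$. Let $\Theta(k)$ be the set of arrays $\theta_{ij} = B_{z_{i}z_{j}}$, where $z \in \{1,\dots,k\}^{n}$ and $B \in [0,\rho]^{k \times k}$ is symmetric. The minimax mean squared error over $\Theta(k)$ is of order
\begin{equation}
\rho^{2} \wedge \rho \left( \frac{k^{2}}{n^{2}} + \frac{\log k}{n} \right),
\label{eq: estimation rate}
\end{equation}
and it can be attained without knowing $k$ \citep{GaLuZh15,GaLuMaZh16,KlTsVe17}. An adaptive estimator does not, however, tell its user how accurate it is. We ask how small a confidence set can be at a simple network when it must be valid (\textit{honest}) over a much larger model. To our knowledge, this question has remained open both for block models and for smooth graphons.

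There are two obstacles. First, the estimator is a series estimator whose basis, the indicators of pairs of blocks, is estimated. Without separation conditions the blocks cannot be recovered, and the entrywise error cannot be controlled. Second, the usual route to an adaptive confidence ball subtracts the noise level from the residual sum of squares. In (\ref{eq: model}) the noise level depends on $\theta$, and there are no replicates from which to learn it. Indeed, independent random edge probabilities produce exactly an Erd\H{o}s--R\'enyi graph.

We take our approach from \cite{ImKa16}, who face the first obstacle in functional linear regression. They avoid uniform control of their estimated eigenfunctions by calibrating an $L^{2}$-ball with a chi-square type statistic, and then use Markov's inequality to turn the ball into a band that covers most points. For networks the relaxed requirement has a second use. It allows us to disregard the nodes in very small blocks, so that we need a ball only on an unknown large set of pairs. On that set, pairs joining the same two blocks serve as replicates. We calibrate the ball by maximizing a quadratic statistic over all ways of grouping the nodes.

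Our main result is that this band has the optimal width up to constants, for dense and sparse networks alike. Honesty over $K$ blocks costs $\rho\,\psi_{n}(K)$ in squared width, where
\begin{equation}
\psi_{n}(K) = \frac{\log K}{n} + \frac{K\sqrt{\log K}}{n^{3/2}}.
\label{eq: psi}
\end{equation}
The second term has no counterpart in (\ref{eq: estimation rate}). It is the geometric mean of the parameter cost $K^{2}/n^{2}$ and the clustering cost $(\log K)/n$. The lower bound rests on a second moment calculation for block models with a random connectivity matrix. For H\"older graphons the same analysis gives a range of adaptation in which the smoothness can grow by a factor of at most $4/3$.

Honest adaptive confidence balls in regression are studied by \cite{Li89}, \cite{Ba04}, \cite{CaLo06} and \cite{RoVa06}, and bands that cover most points by \cite{CaLoMa14}. There the covariates are observed, and the smoothness can grow by a factor of two. The limits of inference from binary responses without replicates are examined by \cite{Ba20}. The closest work on networks is \cite{BeNu19}, which gives confidence balls of adaptive radius for block models and graphons, with coverage under an excessive bias restriction on $\theta$. \cite{AaKi26} construct edge-wise intervals for dense graphs under identifiability and separation conditions on the graphon. We impose no conditions of either kind. \cite{CaKlLoNi18} show that confidence balls for matrix completion without replicates cannot adapt to all ranks when the noise variance is unknown. For a fully observed $n \times n$ matrix of rank $K \leq n^{1/3}$, their lower bound on the squared error per entry is $\sqrt{K}/n$. This exceeds (\ref{eq: psi}) for large $K$, so it does not carry over to block models. \cite{BaMoNeNe16} bound detection thresholds for block models with a given connectivity matrix, and we borrow their device of conditioning on balanced labels. Confidence sets for community labels \citep{KlWa21} and for subgraph densities \citep{ChDaBh24} concern different targets.

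Section \ref{sec: methodology} constructs the band and compares it with stricter confidence sets. Section \ref{sec: theory} establishes its coverage and optimality. Section \ref{sec: extension} treats uniformly distributed latent positions, and Section \ref{sec: conclusion} lists what remains open. The Appendix contains the proofs.

\subsection{Notation}
For arrays $u,v$ and $\mF \subset \mE$, let $\langle u,v \rangle_{\mF} = \sum_{e \in \mF} u_{e}v_{e}$ and $\| u \|_{\mF}^{2} = \langle u,u \rangle_{\mF}$. The subscript is omitted when $\mF = \mE$. Let $d^{2}(\theta,\Theta) = \inf_{\vartheta \in \Theta} \| \theta - \vartheta \|^{2}/N$, and let $\theta^{0}$ be the array with all entries equal to $\rho/2$. For matrices, $\| \cdot \|_{F}$ and $\| \cdot \|_{\op}$ are the Frobenius and operator norms. We fix $\tau_{1},\tau_{2} \in (0,1/4)$ throughout. The constants in $\lesssim$ and $\asymp$, and the meaning of ``large $n$'', depend only on $\tau_{1},\tau_{2}$ and, for H\"older classes, on the parameters of those classes.

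\section{Methodology}
\label{sec: methodology}

\subsection{Least squares with estimated blocks}

The center of our band is a penalized version of the least squares estimator of \cite{GaLuZh15}; compare \cite{GaLuMaZh16}. Let $\pi(k) = 3k^{2} + n \log k$, and let $(\hat{k},\hat{\theta})$ minimize
\[
\| A - \vartheta \|^{2} + 32 \rho \pi(k) \quad \text{over} \quad 1 \leq k \leq n, \ \vartheta \in \Theta(k).
\]
To include graphons that are only approximately block models, we define for $r \geq 0$
\[
\Theta(K,r) = \{ \theta \in [0,\rho]^{\mE} : d(\theta,\Theta(K)) \leq r \}.
\]

\subsection{Construction of confidence bands}

A band is a collection $\mC = \{ \mC_{e} : e \in \mE \}$ of closed intervals computed from $A$. We call it \textit{honest over} $\Theta$ if
\begin{equation}
\inf_{\theta \in \Theta} \Pr_{\theta} \big( \# \{ e : \theta_{e} \notin \mC_{e} \} \leq \tau_{2} N \big) \geq 1-\tau_{1}.
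\label{eq: honest}
\end{equation}
This is the requirement of \cite{ImKa16}, which is modeled on \cite{CaLoMa14}, with counting measure in place of Lebesgue measure. Let $w(\mC) = N^{-1}\sum_{e} |\mC_{e}|$ be the mean width. For $\Theta_{0} \subset \Theta$, the quantity of interest is
\[
w_{n}^{*}(\Theta_{0},\Theta) = \inf \Big\{ \sup_{\theta \in \Theta_{0}} \Ep_{\theta} w(\mC) : \mC \text{ is honest over } \Theta \Big\}.
\]

Fix $r \geq 0$ and an integer $K$ with $2 \leq K \leq \tau_{2}n/16$, and set
\begin{gather*}
m = 2 \lfloor \tau_{2}n/(16K) \rfloor, \qquad G = \lfloor n/m \rfloor, \qquad h = m^{2}/2, \\
x_{n} = n \log (G+1), \qquad \kappa = 1 + G/\sqrt{x_{n}}, \qquad T = 2\rho h \kappa.
\end{gather*}
A \textit{grouping} $g$ is a possibly empty collection of disjoint sets of exactly $m$ nodes. There are at most $(G+1)^{n} = e^{x_{n}}$ groupings. Any two groups of $g$ define a \textit{cell} $c$, which consists of the $m^{2}$ pairs with one node in each group. Let $\mE_{g}$ be the union of the cells, and abbreviate the subscript $\mE_{g}$ to $g$. Split each cell in lexicographic order into halves $c_{1},c_{2}$ of $h$ pairs, and let $Y_{c,l} = \sum_{e \in c_{l}} A_{e}$. Define
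\begin{equation}
\hat{F}(g) = \frac{2}{h} \sum_{c} (Y_{c,1} \wedge T) Y_{c,2} - 2 \langle A,\hat{\theta} \rangle_{g} + \| \hat{\theta} \|_{g}^{2}, \qquad \hat{F} = \max_{g} \hat{F}(g) \geq 0.
\label{eq: scan}
\end{equation}

The idea behind (\ref{eq: scan}) is the following. Products of independent counts estimate squared means without knowledge of the variances, as in \cite{RoVa06} and \cite{CaKlLoNi18}. Apart from the truncation, the first term therefore estimates $\| \theta \|_{g}^{2}$ without bias if $\theta$ is constant on each cell, and underestimates it otherwise. A grouping that refines the true blocks thus gives the loss of $\hat{\theta}$ on $\mE_{g}$, while any other grouping can exceed the total loss only through noise. The quadratic part of the noise is a sum of $O(K^{2})$ centered terms, maximized over $e^{O(n \log K)}$ groupings, and this produces (\ref{eq: psi}). The truncation keeps the maximum under control in sparse networks.

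We now set
\[
\hat{R}^{2} = 2 \left\{ \hat{F} + 4Nr^{2} + 16 \rho \pi(\hat{k}) + \frac{\rho (24 + 2G\sqrt{x_{n}})}{\tau_{1}} \right\},
\]
and define the band by
\begin{equation}
\hat{\mC}_{e} = \left[ \hat{\theta}_{e} - \hat{R} \sqrt{\frac{2}{\tau_{2}N}}, \ \hat{\theta}_{e} + \hat{R}\sqrt{\frac{2}{\tau_{2}N}} \right] \cap [0,\rho].
\label{eq: band}
\end{equation}
We shall show that $\| \hat{\theta} - \theta \|_{g} \leq \hat{R}$ with probability at least $1-\tau_{1}$, for an unknown grouping $g$ that omits at most $\tau_{2}N/2$ pairs. By Markov's inequality, the band then misses at most $\tau_{2}N/2$ of the remaining pairs. \cite{ImKa16} attribute this passage from a ball to a band to \cite{JuLa03}.

\begin{remark}
Both $\hat{\theta}$ and $\hat{F}$ involve an exhaustive search, and we have not optimized the numerical constants. The purpose of (\ref{eq: band}) is to identify the statistical limit.
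\end{remark}

\subsection{Comparison with uniform bands and confidence balls}

One might ask instead for a band that covers every pair, or for a set that contains the whole array $\theta$. The first is necessarily uninformative, and the second cannot adapt in dense networks.

\begin{proposition}
\label{prop: comparison}
(i) If a band covers all $\theta_{e}$ simultaneously with probability at least $1-\tau_{1}$ for every $\theta \in \Theta(3)$, then $\Ep_{\theta^{0}} w(\mC) \geq \rho/4$.

(ii) Let $\rho = 1$, let $n$ be large, and let $2 \leq K \leq n$. If a random set $\mathcal{S}$ satisfies $\Pr_{\theta}(\theta \in \mathcal{S}) \geq 1-\tau_{1}$ for every $\theta \in \Theta(K)$, then its $\| \cdot \|$-diameter satisfies
\[
N^{-1} \Ep_{\theta^{0}} \{ \mathrm{diam}(\mathcal{S})^{2} \} \gtrsim \frac{K^{2}}{n^{2}} + \frac{\log K}{n}.
\]
\end{proposition}

Thus an honest ball is as large at the Erd\H{o}s--R\'enyi model as the worst case estimation error over $\Theta(K)$. For example, if $K \asymp n^{3/4}$, its squared radius per pair is at least of order $n^{-1/2}$. The band (\ref{eq: band}) has squared width of order $n^{-3/4}\sqrt{\log n}$ whenever the network has at most $n^{5/8}$ blocks.

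\section{Theoretical guarantees}
\label{sec: theory}

We begin with a result that holds for every sample size.

\begin{theorem}
\label{thm: upper}
Let $2 \leq K \leq \tau_{2}n/16$ and $r \geq 0$. The band (\ref{eq: band}) is honest over $\Theta(K,r)$. Moreover, for every $\theta \in [0,\rho]^{\mE}$,
\[
\Ep_{\theta} \{ w(\hat{\mC})^{2} \} \lesssim \min_{1 \leq k \leq n} \left\{ d^{2}(\theta,\Theta(k)) + \rho \left( \frac{k^{2}}{n^{2}} + \frac{\log k}{n} \right) \right\} + r^{2} + \rho\, \psi_{n}(K).
\]
\end{theorem}

\subsection{Case with block models}

For block models, the bound in Theorem \ref{thm: upper} is the best possible.

\begin{theorem}
\label{thm: block}
For large $n$, uniformly over $\rho \in (0,1]$, $2 \leq K \leq n/(\log n)^{2}$ and $1 \leq k \leq K$,
\[
w_{n}^{*}(\Theta(k),\Theta(K))^{2} \asymp \rho^{2} \wedge \rho \left\{ \frac{k^{2}}{n^{2}} + \psi_{n}(K) \right\}.
\]
The band (\ref{eq: band}) with $r=0$ attains this rate for all $k$ simultaneously.
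\end{theorem}

\begin{remark}[Range of adaptation]
Say that adaptation is possible if $(w_{n}^{*})^{2}$ is of the order of the estimation rate over the smaller class. Let $\rho=1$. For $k \geq \sqrt{n \log n}$, adaptation is possible if and only if $K \lesssim k^{2}/\sqrt{n \log n}$. For $2 \leq k \leq \sqrt{n \log n}$, it is possible if and only if $K \lesssim \sqrt{n \log n}$ and $\log K \lesssim \log k$.
\end{remark}

\subsection{Case with H\"older graphons}

Let $\rho = 1$ and fix $M > 0$. For $\alpha \in (0,1]$, an $\alpha$-H\"older graphon is a symmetric function $f: [0,1]^{2} \to [0,1]$ such that $|f(u)-f(u')| \leq M \| u-u' \|_{\infty}^{\alpha}$ for all $u,u'$. Let $\mH(\alpha)$ be the set of arrays $\theta_{ij} = f(\xi_{i},\xi_{j})$ with such an $f$ and arbitrary unobserved positions $\xi_{1},\dots,\xi_{n} \in [0,1]$. \cite{GaLuZh15} show that the estimation rate over this class is $n^{-2\alpha/(1+\alpha)}$ for $\alpha<1$ and $(\log n)/n$ for $\alpha = 1$, and that further smoothness does not improve it. Define
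\[
\varphi_{n}(\alpha_{0}) =
\begin{cases}
n^{-2\alpha_{0}} & \text{if } 0 < \alpha_{0} \leq 1/4, \\
\{ (\log n)/n^{3} \}^{\alpha_{0}/(1+2\alpha_{0})} & \text{if } 1/4 < \alpha_{0} < 1, \\
(\log n)/n & \text{if } \alpha_{0} = 1.
\end{cases}
\]

\begin{theorem}
\label{thm: holder}
Let $0 < \alpha_{0} \leq \alpha \leq 1$ and $\alpha_{0} \neq 1/4$. For large $n$,
\begin{equation}
w_{n}^{*}(\mH(\alpha),\mH(\alpha_{0}))^{2} \asymp n^{-2\alpha/(1+\alpha)} + \varphi_{n}(\alpha_{0}).
\label{eq: holder rate}
\end{equation}
If $\alpha_{0} = 1/4$, the lower bound remains true, and the upper bound holds with $\varphi_{n}(1/4)$ multiplied by $(\log n)^{1/6}$. The upper bounds are attained by the band (\ref{eq: band}) with $K$ and $r$ chosen independently of $\alpha$.
\end{theorem}

Comparing the two terms, we see that adaptation is possible if and only if
\[
\alpha \leq \frac{\alpha_{0}}{1-\alpha_{0}} \quad \text{when } \alpha_{0} < \frac14, \qquad \alpha < \frac{3\alpha_{0}}{2+\alpha_{0}} \quad \text{when } \frac14 < \alpha_{0} < 1.
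\]
At $\alpha_{0}=1/4$, it is possible for $\alpha < 1/3$ and impossible for $\alpha > 1/3$. For $\alpha<1$, the estimation rate is the same as in bivariate regression with $N$ observations at known positions. The range of adaptation, however, is strictly shorter than the range $[\alpha_{0},2\alpha_{0}]$ familiar from regression.

\section{Extension to cases with uniform latent positions}
\label{sec: extension}

The positions $\xi_{i}$ are often taken to be independent and uniform on $[0,1]$. In that model, call a band honest if the coverage probability in (\ref{eq: honest}), computed over both $\xi$ and $A$, is at least $1-\tau_{1}$ for every $\alpha_{0}$-H\"older graphon. Let $\overline{w}_{n}^{*}(\alpha,\alpha_{0})$ be the infimum, over honest bands, of the largest expected mean width over $\alpha$-H\"older graphons. The requirement is weaker than before, but above smoothness $1/4$ the answer is unchanged.

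\begin{theorem}
\label{thm: uniform}
Let $1/4 < \alpha_{0} \leq \alpha \leq 1$. For large $n$, $\overline{w}_{n}^{*}(\alpha,\alpha_{0})^{2}$ is of the order of the right hand side of (\ref{eq: holder rate}).
\end{theorem}

\section{Conclusion}
\label{sec: conclusion}

We have found the optimal width of honest bands that cover most edge probabilities, and with it the range of adaptation for block models and H\"older graphons. Some cases are not settled. For $n/(\log n)^{2} < K \leq \tau_{2}n/16$, and for $\alpha_{0}=1/4$, our bounds agree only up to logarithmic factors. For uniform positions and $\alpha_{0} \leq 1/4$, we have only the upper bound of Theorem \ref{thm: holder}. We also do not know the best width attainable in polynomial time.

\appendix

\section{Proofs}

Throughout, $C$ denotes an absolute constant that may change from line to line, unless stated otherwise.

\subsection{Proof of Theorem \ref{thm: upper}}

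Let $\varepsilon = A - \theta$. Since $\log \Ep e^{s\varepsilon_{e}} \leq \theta_{e}(e^{s}-1-s)$, we have
\begin{equation}
\Ep e^{s \varepsilon_{e}} \leq e^{\rho s^{2}} \quad \text{for } |s| \leq 1.
\label{eq: mgf}
\end{equation}
We shall use two elementary facts. If $\Ep e^{Z/b} \leq 1$ with $b>0$, then $\Ep Z_{+} \leq b$. Also, the maximum of $J$ such variables has mean at most $b \log J$.

\begin{lemma}
\label{lem: linear}
For a fixed $\mF \subset \mE$, let
\[
Z_{\mF}^{\pm} = \max_{1 \leq k \leq n} \max_{\vartheta \in \Theta(k)} \left\{ \pm 2 \langle \varepsilon,\vartheta - \theta \rangle_{\mF} - \tfrac12 \| \vartheta - \theta \|_{\mF}^{2} - 16 \rho \pi(k) \right\}.
\]
Then $\Ep \exp \{ Z_{\mF}^{\pm}/(16\rho) \} \leq 1$.
\end{lemma}

\begin{proof}
Take a nonempty set $c$ of pairs, let $\overline{\theta}$ be the average of $\theta$ over $c$, and put
\[
f(u) = \frac{1}{16\rho} \sum_{e \in c} \left\{ \pm 2 \varepsilon_{e}(u-\theta_{e}) - \tfrac12 (u-\theta_{e})^{2} \right\}.
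\]
This is a quadratic with leading coefficient $-a$, where $a = |c|/(32\rho)$. By (\ref{eq: mgf}), $\Ep e^{f(u)} \leq e^{-a(u-\overline{\theta})^{2}/2}$ for $u \in [-\rho,2\rho]$. Therefore
\[
\Ep \int_{-\rho}^{2\rho} e^{f(u)} du \leq 2\int_{0}^{2\rho} e^{-at^{2}/2} dt \leq 4 \int_{0}^{\rho} e^{-at^{2}} dt.
\]
For every $u \in [0,\rho]$ there is a sign $\sigma$ such that $f(u+\sigma t) \geq f(u) - at^{2}$ for all $t \geq 0$. Hence the integral on the left is at least $\max_{[0,\rho]} e^{f} \int_{0}^{\rho} e^{-at^{2}} dt$, and so $\Ep \max_{[0,\rho]} e^{f} \leq 4$.

For fixed $k$ and fixed labels, the maximum over the matrix $B$ splits into at most $k^{2}$ independent maxima of this form. Summing over labels and over $k$, we bound the expectation in the lemma by $\sum_{k \geq 1} k^{n} 4^{k^{2}} e^{-\pi(k)} \leq 1$.
\end{proof}

For a cell $c$ of a grouping $g$, let $p_{c,l}$ be the average of $\theta$ over $c_{l}$. Put $U_{c,l} = Y_{c,l} - hp_{c,l}$ and $\tilde{U}_{c} = (Y_{c,1} \wedge T) - hp_{c,1}$, and define
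\[
V_{g} = \frac{2}{h} \sum_{c} \tilde{U}_{c} U_{c,2}, \qquad Q_{g} = 2\sum_{c} p_{c,2} (Y_{c,1}-T)_{+}.
\]

\begin{lemma}
\label{lem: quadratic}
We have $\Ep (|V_{g}| + Q_{g}) \leq 2\rho G \sqrt{x_{n}}$ for every $g$, and $\Ep \max_{g} V_{g} \leq C\rho (x_{n} + G\sqrt{x_{n}})$.
\end{lemma}

\begin{proof}
Let $v = \rho h$, so that $T = 2v\kappa \geq 2hp_{c,1}$ and $|\tilde{U}_{c}| \leq |U_{c,1}| \wedge T$. There are at most $G^{2}/2$ cells. The summands of $V_{g}$ are independent and centered, with variances at most $4\rho^{2}$, so $\Ep |V_{g}| \leq \sqrt{2}\rho G$. Since $(y-t)_{+} \leq y^{2}/(4t)$ for $t>0$, we have $\Ep (Y_{c,1}-T)_{+} \leq v/(2T) = 1/(4\kappa)$. Hence $\Ep Q_{g} \leq \rho G^{2}/(4\kappa) \leq \rho G\sqrt{x_{n}}/4$. As $x_{n} \geq 1$, the first claim follows.

For the second claim, let $\lambda = 1/(32\rho\kappa)$ and $t = 4\lambda^{2}\rho/h$. Then $2\lambda T/h = 1/8$, $tv \leq 1/256$ and $tT \leq 1/128$. Conditioning on $Y_{c,1}$ and using (\ref{eq: mgf}), we get
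\[
\Ep \exp ( 2\lambda \tilde{U}_{c}U_{c,2}/h ) \leq \Ep \exp (t \tilde{U}_{c}^{2}).
\]
We show that the right hand side is at most $1 + Ctv$. Write $Y = Y_{c,1}$ and $U = U_{c,1}$.

If $v \leq 1$, then $|U| \leq \max(Y,v)$ and $\Ep e^{Y} \leq e^{(e-1)v}$. Thus
\[
\Ep e^{t\tilde{U}_{c}^{2}} - 1 \leq t \Ep (U^{2} e^{|U|/128}) \leq Ct \{ \Ep (e^{Y}-1) + v^{2} \} \leq Ctv.
\]
If $v > 1$, let $I(u) = \min \{ u^{2}/(4v), u/2 \}$. Then (\ref{eq: mgf}) gives $\Pr (|U| > u) \leq 2e^{-I(u)}$, while $tu^{2} \leq I(u)/2$ for $0 \leq u \leq T$. Thus
\[
\Ep e^{t\tilde{U}_{c}^{2}} - 1 \leq 4t \int_{0}^{T} u e^{-I(u)/2} du \leq 4t(4v+16) \leq Ctv.
\]

Since $tv = 4\lambda^{2}\rho^{2}$, we obtain $\Ep e^{\lambda V_{g}} \leq \exp (C\lambda^{2}\rho^{2}G^{2})$. Consequently,
\[
\Ep \max_{g} V_{g} \leq x_{n}/\lambda + C\lambda \rho^{2}G^{2} \leq C\rho (\kappa x_{n} + G^{2}/\kappa) \leq C\rho (x_{n} + G\sqrt{x_{n}}). \qedhere
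\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: upper}]
The argument has four steps.

\textbf{Step 1}. We first bound the risk of $\hat{\theta}$. For $\vartheta \in \Theta(k)$, the definitions of $\hat{\theta}$ and $Z_{\mE}^{+}$ give
\[
\tfrac12 \| \hat{\theta} - \theta \|^{2} + 16\rho\pi(\hat{k}) \leq \| \vartheta - \theta \|^{2} + 32\rho\pi(k) - 2\langle \varepsilon,\vartheta - \theta \rangle + Z_{\mE}^{+}.
\]
Since $\Ep Z_{\mE}^{+} \leq 0$ by Lemma \ref{lem: linear}, we obtain
\begin{equation}
\Ep \left\{ \tfrac12 \| \hat{\theta} - \theta \|^{2} + 16\rho\pi(\hat{k}) \right\} \leq \min_{k} \{ N d^{2}(\theta,\Theta(k)) + 32\rho\pi(k) \}.
\label{eq: oracle}
\end{equation}

\textbf{Step 2}. Next we decompose $\hat{F}(g)$. For an array $u$, let $u^{g}$ be the array on $\mE_{g}$ that equals, on each half of a cell, the average of $u$ over the other half. Note that $\| u^{g} \|_{g} \leq \| u \|_{g}$. Expanding the product in (\ref{eq: scan}), we find
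\[
\frac{2}{h}\sum_{c} (Y_{c,1} \wedge T)Y_{c,2} = \langle \theta,\theta^{g} \rangle_{g} + 2\langle \varepsilon,\theta^{g} \rangle_{g} + V_{g} - Q_{g}.
\]
Hence, with $D_{g} = \langle \theta,\theta - \theta^{g} \rangle_{g}$,
\begin{equation}
\hat{F}(g) = \| \hat{\theta} - \theta \|_{g}^{2} - D_{g} - 2\langle \varepsilon,\hat{\theta} - \theta \rangle_{g} - 2\langle \varepsilon,\theta - \theta^{g} \rangle_{g} + V_{g} - Q_{g}.
\label{eq: decomposition}
\end{equation}
If $\vartheta$ is constant on each cell and $u = \theta - \vartheta$, then $D_{g} = \langle u,u-u^{g} \rangle_{g}$. For any such $\vartheta$, therefore,
\begin{equation}
\tfrac12 \| \theta - \theta^{g} \|_{g}^{2} \leq D_{g} \leq 2 \| \theta - \vartheta \|_{g}^{2},
\label{eq: deficiency}
\end{equation}
where the first inequality uses $\| \theta^{g} \|_{g} \leq \| \theta \|_{g}$. Let $\Lambda_{g}^{\pm} = \pm 2 \langle \varepsilon,\theta - \theta^{g} \rangle_{g} - D_{g}$. The entries of $\theta - \theta^{g}$ are bounded by $\rho$ in absolute value, so (\ref{eq: mgf}) and (\ref{eq: deficiency}) give $\Ep \exp \{ \Lambda_{g}^{\pm}/(8\rho) \} \leq 1$.

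\textbf{Step 3}. We now prove honesty. Let $\theta \in \Theta(K,r)$, and choose $\vartheta \in \Theta(K)$ with $\| \theta - \vartheta \|^{2} \leq Nr^{2}$. Cut each block of $\vartheta$ into groups of $m$ nodes, leaving out fewer than $m$ nodes per block. This defines a nonrandom grouping $g$. As $m \leq \tau_{2}n/(8K)$, the number of pairs outside $\mE_{g}$ is at most
\[
Km(n-1) + nm/2 \leq 2Km(n-1) \leq \tau_{2}N/2.
\]
Moreover, $D_{g} \leq 2Nr^{2}$ by (\ref{eq: deficiency}). From (\ref{eq: decomposition}),
\[
\tfrac12 \| \hat{\theta} - \theta \|_{g}^{2} \leq \hat{F} + 2D_{g} + 16\rho\pi(\hat{k}) + \big\{ (Z_{g}^{+})_{+} + (\Lambda_{g}^{+})_{+} + |V_{g}| + Q_{g} \big\}.
\]
By Lemmas \ref{lem: linear} and \ref{lem: quadratic} and Step 2, the term in braces has mean at most $\rho (24 + 2G\sqrt{x_{n}})$. Markov's inequality gives $\| \hat{\theta} - \theta \|_{g}^{2} \leq \hat{R}^{2}$ with probability at least $1-\tau_{1}$. On this event, at most $\tau_{2}N/2$ pairs in $\mE_{g}$ satisfy $(\hat{\theta}_{e} - \theta_{e})^{2} > 2\hat{R}^{2}/(\tau_{2}N)$. This proves (\ref{eq: honest}).

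\textbf{Step 4}. It remains to bound the width. For every $\theta$ and $g$, (\ref{eq: decomposition}) and $Q_{g} \geq 0$ give
\[
\hat{F}(g) \leq \tfrac32 \| \hat{\theta} - \theta \|^{2} + 16\rho\pi(\hat{k}) + Z_{g}^{-} + \Lambda_{g}^{-} + V_{g}.
\]
The maximum over $g$ of the sum of the last three terms has mean at most $C\rho (x_{n} + G\sqrt{x_{n}})$. Since $G \leq 16K/\tau_{2}$, we have $x_{n} + G\sqrt{x_{n}} \lesssim N\psi_{n}(K)$. The result now follows from (\ref{eq: oracle}) and $w(\hat{\mC})^{2} \leq 8\hat{R}^{2}/(\tau_{2}N)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: block}}

The first two lemmas are standard reductions to testing. We write $\mathrm{TV}$ for total variation distance, and $\Pr_{\mu}$ for the law of $A$ when $\theta$ is drawn from a prior $\mu$.

\begin{lemma}
\label{lem: mixture}
Let $\theta^{0} \in \Theta$, and let $\mu$ be a prior on $\Theta$ with $\mathrm{TV}(\Pr_{\mu},\Pr_{\theta^{0}}) \leq 1/8$. Suppose that, $\mu$-almost surely, $|\theta_{e} - \rho/2| \geq \delta$ for at least $N/2$ pairs. Then every band that is honest over $\Theta$ satisfies $\Ep_{\theta^{0}} w(\mC) \gtrsim \delta$.
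\end{lemma}

\begin{proof}
Draw $\theta$ from $\mu$ and then $A$ from $\Pr_{\theta}$. With probability at least $1-2\tau_{1}-1/8$, the band misses each of $\theta$ and $\theta^{0}$ on at most $\tau_{2}N$ pairs. In that case $w(\mC) \geq (1/2-2\tau_{2})\delta$. This last event depends only on $A$, so its probability under $\Pr_{\theta^{0}}$ is at least $1-2\tau_{1}-1/4 \geq 1/4$.
\end{proof}

\begin{lemma}
\label{lem: assouad}
There is $c_{1} > 0$, depending only on $\tau_{1}$ and $\tau_{2}$, with the following property. Let $k \leq n$, $0 < \delta \leq \rho/4$ and $\delta^{2} \leq c_{1}\rho k^{2}/n^{2}$. If $\Theta_{0} \subset \Theta$ contains all arrays in $\Theta(k)$ with entries $\rho/2 \pm \delta$, then $w_{n}^{*}(\Theta_{0},\Theta) \gtrsim \delta$.
\end{lemma}

\begin{proof}
Fix labels with block sizes at most $2n/k$. Let $B_{ab} = \rho/2 \pm \delta$ with independent uniform signs for $a \leq b$. Given a pair $e$, condition on all signs except the one that determines $\theta_{e}$, and let $\Pr_{+},\Pr_{-}$ be the two possible laws of $A$. Their Kullback--Leibler divergence is at most $C\delta^{2}n^{2}/(\rho k^{2})$, so their total variation distance is at most $C\sqrt{c_{1}}$. Under either law, $\mC_{e}$ contains both values $\rho/2 \pm \delta$ with probability at least
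\[
1 - \Pr_{+}(\theta_{e} \notin \mC_{e}) - \Pr_{-}(\theta_{e} \notin \mC_{e}) - C\sqrt{c_{1}}.
\]
An honest band misses on average a fraction at most $\tau_{1}+\tau_{2} < 1/2$ of the pairs. Averaging over $e$ and the signs, we find that the expected mean width is at least $2\delta \{ 1-2(\tau_{1}+\tau_{2}) - C\sqrt{c_{1}} \}$.
\end{proof}

The next lemma controls the overlap of two random labelings. Given $L \geq 1$, put $q = 2n/L$. Call $y \in \{1,\dots,L\}^{n}$ \textit{balanced} if each label is used at most $q$ times.

\begin{lemma}
\label{lem: overlap}
Fix a balanced $y$. Let $y_{1}',\dots,y_{n}'$ be uniform labels and $\sigma_{1},\dots,\sigma_{n}$ uniform signs, all independent. Define the $L \times L$ matrix $X$ and the variable $W$ by
\[
X_{ab} = \sum_{i=1}^{n} \sigma_{i} 1(y_{i}=a, y_{i}'=b), \qquad W = \| X \|_{F}^{2} - n.
\]
If $8|t|q e^{4|t|q} \leq L$, then $\Ep e^{tW} \leq \exp (4t^{2}q^{2}e^{4|t|q})$. Moreover,
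\begin{equation}
\Ep e^{t|W|} \leq 3^{16tq} \quad \text{for } 0 \leq tq \leq 1/16.
\label{eq: small t}
\end{equation}
\end{lemma}

\begin{proof}
The rows of $X$ are independent. Build one row by adding its nodes one at a time; there are at most $q$ of them. Let $x$ be the row after $i$ nodes, let $W_{i} = \| x \|_{2}^{2} - i$, and put $\beta = 8t^{2}e^{4|t|q}/L$. For $|u| \leq 2|t|$, the inequalities $|x_{b}| \leq q$ and $\cosh s \leq 1 + s^{2}e^{|s|}/2$ give
\[
\Ep \{ e^{u(W_{i+1}-W_{i})} \mid x \} = \frac{1}{L}\sum_{b=1}^{L} \cosh (2ux_{b}) \leq 1 + \beta \| x \|_{2}^{2} \leq e^{\beta (W_{i}+i)}.
\]
Thus $\Ep e^{uW_{i+1}} \leq e^{\beta i} \Ep e^{(u+\beta)W_{i}}$. Since $q\beta \leq |t|$, we may iterate this from $u=t$ down to $W_{0}=0$. Each row then contributes a factor at most $e^{\beta q^{2}/2}$, and multiplying over the $L$ rows proves the first claim. Taking $t = \pm 1/(16q)$, which is admissible for every $L$, we get $\Ep e^{|W|/(16q)} \leq 3$. Jensen's inequality gives (\ref{eq: small t}).
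\end{proof}

We come to the main part of the lower bound, which uses the second moment method \citep[see][]{InSu03}.

\begin{lemma}
\label{lem: detection}
There are absolute constants $c_{0}>0$ and $n_{0}$ such that the following holds. Suppose that
\[
n \geq n_{0}, \qquad 4 \leq K \leq n/(\log n)^{2}, \qquad 0 < \delta \leq \rho/2, \qquad \delta^{2} \leq c_{0}\rho\,\psi_{n}(K).
\]
Let $L$ be the power of two with $K/8 < L \leq K/4$. Let $y_{i},z_{j}$ be uniform labels in $\{1,\dots,L\}$ and $s_{i},\tilde{s}_{j}$ uniform signs, for $1 \leq i,j \leq n$, all independent. There is a possibly random matrix $S \in \{ \pm 1 \}^{L \times L}$, independent of these variables, with the following property. The $n \times n$ array of conditionally independent Bernoulli variables with means
\begin{equation}
\rho/2 + \delta s_{i}\tilde{s}_{j} S_{y_{i}z_{j}}
\label{eq: prior}
\end{equation}
is within total variation distance $1/8$ of an array of independent $\mathrm{Bernoulli}(\rho/2)$ variables.
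\end{lemma}

\begin{proof}
In this proof, $o(1)$ denotes a quantity that is uniformly as small as we please when $c_{0}$ is small and $n_{0}$ is large.

\textbf{Step 1}. We reduce the claim to a moment bound. Let $p = \rho/2$ and $\eta = 128c_{0}$, and define $\gamma$ by $\tanh \gamma = \delta^{2}/\{ p(1-p) \}$. Then $\gamma \leq 8c_{0}\psi_{n}(K)$. If $K \leq \sqrt{n \log n}$, then $\psi_{n}(K) \leq 3(\log K)/n$, and so
\begin{equation}
\gamma \leq \eta \log (2L)/n.
\label{eq: case1}
\end{equation}
If $K > \sqrt{n \log n}$, then $\psi_{n}(K) \leq 2K\sqrt{\log n}/n^{3/2}$, and so
\begin{equation}
\gamma^{2} \leq \frac{4\eta^{2}\log n}{nq^{2}}, \qquad q \leq 16\sqrt{\frac{n}{\log n}}.
\label{eq: case2}
\end{equation}
In both cases $q \geq 8(\log n)^{2}$ and $n^{2}\gamma^{4} = o(1)$. By Chernoff's bound, $y$ and $z$ are both balanced with probability at least $1-2Le^{-n/(3L)} = 1-o(1)$.

Take an independent copy of all labels, signs and $S$, marked by primes. Let $X_{1},W_{1}$ be as in Lemma \ref{lem: overlap} for $(y,y',s_{i}s_{i}')$, and let $X_{2},W_{2}$ be the same for $(z,z',\tilde{s}_{j}\tilde{s}_{j}')$. Let $I_{1}$ indicate that $y$ and $y'$ are balanced, and $I_{2}$ that $z$ and $z'$ are.

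For one Bernoulli variable, the likelihood ratios of the means $p+\Delta$ and $p+\Delta'$ with respect to $p$ have inner product $1 + \Delta\Delta'/\{p(1-p)\}$. Also, $1 + \sigma \tanh \gamma = e^{\gamma\sigma}/\cosh \gamma$ for $\sigma = \pm 1$. Hence the mixture conditioned on balanced $y$ and $z$ has $\chi^{2}$-divergence $\{1+o(1)\}\mathcal{M} - 1$ from the null law, where
\[
\mathcal{M} = (\cosh \gamma)^{-n^{2}} \, \Ep \left[ I_{1}I_{2} \exp \{ \gamma \, \mathrm{tr} (S^{T}X_{1}S'X_{2}^{T}) \} \right].
\]
The conditioning changes the mixture by $o(1)$ in total variation, so it suffices to prove that $\mathcal{M} \leq 1+o(1)$. Since $\log \cosh \gamma \geq \gamma^{2}/2 - \gamma^{4}/12$,
\begin{equation}
(\cosh \gamma)^{-n^{2}} \leq \exp \{ -n^{2}\gamma^{2}/2 + o(1) \}.
\label{eq: cosh}
\end{equation}

\textbf{Step 2}. Suppose that $K \leq \sqrt{n \log n}$. Let $S=S'$ be a fixed Hadamard matrix, so that $SS^{T}$ is $L$ times the identity. Put $\Gamma = SX_{2}S^{T}$ and $\Gamma_{*} = \max_{a,b} |\Gamma_{ab}|$. Each $\Gamma_{ab}$ is a sum of $n$ independent uniform signs, and $\| \Gamma \|_{F}^{2} = L^{2}(n+W_{2})$. The trace in $\mathcal{M}$ equals $\sum_{i} s_{i}s_{i}'\Gamma_{y_{i}y_{i}'}$.

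Drop $I_{1}$ and integrate over the row variables. Using $\cosh x \leq 1 + x^{2}/2 + x^{4}e^{|x|}$, $\Gamma_{*} \leq n$ and (\ref{eq: case1}), we obtain
\begin{align*}
\Big\{ L^{-2}\sum_{a,b} \cosh (\gamma\Gamma_{ab}) \Big\}^{n} &\leq \exp \left[ \{ n\gamma^{2}/2 + n\gamma^{4}(2L)^{\eta}\Gamma_{*}^{2} \} (n+W_{2}) \right] \\
&\leq \exp ( n^{2}\gamma^{2}/2 + t|W_{2}| + u\Gamma_{*}^{2} ),
\end{align*}
where $t = n\gamma^{2}/2 + n^{3}\gamma^{4}(2L)^{\eta}$ and $u = n^{2}\gamma^{4}(2L)^{\eta}$. For $\eta \leq 1/2$, (\ref{eq: case1}) gives $tq \leq C\eta^{2}$ and $un\log(2L) = o(1)$.

By (\ref{eq: small t}), $\Ep (I_{2}e^{2t|W_{2}|}) \leq 1+o(1)$. Since $\Ep \exp \{ \Gamma_{ab}^{2}/(4n) \} \leq \sqrt{2}$, Jensen's inequality gives $\Ep e^{2u\Gamma_{*}^{2}} \leq (\sqrt{2}L^{2})^{8un} = 1+o(1)$. The Cauchy--Schwarz inequality and (\ref{eq: cosh}) now yield $\mathcal{M} \leq 1+o(1)$.

\textbf{Step 3}. Suppose that $K > \sqrt{n \log n}$. Let the entries of $S$ be independent uniform signs. If $I_{l}=1$, all absolute row and column sums of $X_{l}$ are at most $q$, and so $\| X_{l} \|_{\op} \leq q$. By (\ref{eq: case2}), $\gamma q^{2} \leq 32\eta \leq 1/2$. Thus $R = \gamma X_{2} \otimes X_{1}$ has operator norm at most $1/2$ when $I_{1}I_{2}=1$.

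The moment generating function of a uniform sign is dominated by that of a standard normal variable. Applying this first to $S$ and then to $S'$, we obtain
\[
\Ep_{S,S'} \exp \{ \gamma\, \mathrm{tr}(S^{T}X_{1}S'X_{2}^{T}) \} \leq \det (\mathrm{Id} - R^{T}R)^{-1/2} \leq \exp \left( \tfrac12 \| R \|_{F}^{2} + \tfrac12 \| R \|_{\op}^{2} \| R \|_{F}^{2} \right).
\]
Here $\| R \|_{F}^{2} = \gamma^{2}(n+W_{1})(n+W_{2})$, so that
\begin{align*}
\| R \|_{F}^{2} &\leq n^{2}\gamma^{2} + \sum_{l=1}^{2} ( n\gamma^{2}|W_{l}| + \gamma^{2}W_{l}^{2}/2 ), \\
\| R \|_{\op}^{2}\| R \|_{F}^{2} &\leq \frac{\gamma^{4}}{2} \sum_{l=1}^{2} \| X_{l} \|_{\op}^{4} (n+W_{l})^{2} \leq \sum_{l=1}^{2} ( n^{2}\gamma^{4}\| X_{l} \|_{\op}^{4} + \gamma^{2}W_{l}^{2}/4 ).
\end{align*}
The term $n^{2}\gamma^{2}$ is cancelled by (\ref{eq: cosh}). The row and column variables are independent and identically distributed, and hence
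\begin{equation}
\mathcal{M} \leq \{ 1+o(1) \} \left( \Ep \left[ I_{1} \exp ( n\gamma^{2}|W_{1}| + \gamma^{2}W_{1}^{2} + n^{2}\gamma^{4}\| X_{1} \|_{\op}^{4} ) \right] \right)^{2}.
\label{eq: three terms}
\end{equation}

\textbf{Step 4}. We bound (\ref{eq: three terms}), omitting the index $1$. By H\"older's inequality, it is enough to treat each of the three terms separately after multiplying it by $3$.

For the first term, $3n\gamma^{2}q \leq 12\eta^{2}(\log n)/q = o(1)$. Therefore (\ref{eq: small t}) gives $\Ep (Ie^{3n\gamma^{2}|W|}) \leq 1+o(1)$.

For the second term, fix a balanced $y$. Then $|W| \leq nq$. For $0 < x \leq nq$, take $t = x \log n/(16nq^{2})$, so that $e^{4tq} \leq n^{1/4}$. Since $L \geq \sqrt{n}/8$, Lemma \ref{lem: overlap} applies to $\pm t$ for large $n$. Moreover, $4t^{2}q^{2}e^{4tq} \leq tx\, n^{-3/4}(\log n)/4 \leq tx/2$. It follows that
\[
\Pr (|W| > x \mid y) \leq 2e^{-tx/2} = 2\exp \left( -\frac{x^{2}\log n}{32nq^{2}} \right).
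\]
Integrating this bound and using (\ref{eq: case2}), we get $\Ep (Ie^{3\gamma^{2}W^{2}}) \leq 1 + C\eta^{2}$.

For the third term, we use Theorem 1.5 of \cite{Tr12}. It states that, for fixed $L \times L$ matrices $H_{i}$ and independent uniform signs $\sigma_{i}$,
\[
\Pr \Big( \Big\| \sum_{i} \sigma_{i}H_{i} \Big\|_{\op} \geq x \Big) \leq 2Le^{-x^{2}/(2v)}
\]
whenever $\sum_{i} H_{i}H_{i}^{T}$ and $\sum_{i} H_{i}^{T}H_{i}$ have operator norms at most $v$. Given balanced $y$ and $y'$, this applies to $X$ with $v=q$. Hence $\zeta = \{ \| X \|_{\op}^{2}/(2q) - \log (2L) \}_{+}$ satisfies $\Pr (\zeta > x \mid y,y') \leq e^{-x}$ and $\zeta \leq q/2$. By (\ref{eq: case2}) and $q \geq 8(\log n)^{2}$,
\[
3n^{2}\gamma^{4}\| X \|_{\op}^{4} \leq C\eta^{4}\frac{(\log n)^{2}}{q^{2}} \{ (\log n)^{2} + q\zeta \} \leq C\eta^{4}(1+\zeta).
\]
The exponential moment of this term is therefore at most $1+o(1)$ as well, and the lemma is proved.
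\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: block}]
The upper bound follows from Theorem \ref{thm: upper} and $w(\hat{\mC}) \leq \rho$. Lemma \ref{lem: assouad} gives $(w_{n}^{*})^{2} \gtrsim \rho^{2} \wedge (\rho k^{2}/n^{2})$. As $\theta^{0} \in \Theta(k)$, it remains to find a prior on $\Theta(K)$ that satisfies the conditions of Lemma \ref{lem: mixture} with $\delta^{2} = (\rho^{2}/4) \wedge \{ c_{0}\rho\,\psi_{n}(K) \}$.

If $K \geq 4$, divide the nodes into two sides of sizes $\lfloor n/2 \rfloor$ and $\lceil n/2 \rceil$. Use (\ref{eq: prior}) for the pairs across the sides, of which there are at least $N/2$, and use $\rho/2$ for all other pairs. This is a block model with at most $4L \leq K$ blocks. The network consists of a subarray of the array in Lemma \ref{lem: detection}, together with independent $\mathrm{Bernoulli}(\rho/2)$ variables. Hence the total variation distance is at most $1/8$.

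If $K \leq 3$, let $\theta_{ij} = \rho/2 + \delta s_{i}s_{j}$ with independent uniform signs $s_{i}$. With $\gamma$ as above, the $\chi^{2}$-divergence is at most
\[
\Ep \exp \Big\{ \frac{\gamma}{2} \Big( \sum_{i} s_{i}s_{i}' \Big)^{2} \Big\} - 1 \leq (1-n\gamma)^{-1/2} - 1.
\]
Since $n\gamma \leq Cc_{0}$, the total variation distance is at most $1/8$ after decreasing $c_{0}$ if necessary.
\end{proof}

\subsection{Proof of Proposition \ref{prop: comparison}}

Part (i). Fix a pair $e$, and change the entry $e$ of $\theta^{0}$ to $0$ or to $\rho$. Both arrays belong to $\Theta(3)$, and the equal mixture of their laws is $\Pr_{\theta^{0}}$. With $\Pr_{\theta^{0}}$-probability at least $1-2\tau_{1}$, the interval $\mC_{e}$ therefore contains $\rho/2$ and one of $0$ and $\rho$. Thus $\Ep_{\theta^{0}}|\mC_{e}| \geq \rho/4$.

Part (ii). Let $\mu$ be a prior on $\Theta(K)$ with $\mathrm{TV}(\Pr_{\mu},\Pr_{\theta^{0}}) \leq 1/8$ and $\| \theta - \theta^{0} \| \geq \Delta$ almost surely. As in Lemma \ref{lem: mixture}, $\mathrm{diam}(\mathcal{S}) \geq \Delta$ with $\Pr_{\theta^{0}}$-probability at least $1/4$. The prior in the proof of Theorem \ref{thm: block}, with $K \wedge \lfloor \sqrt{n} \rfloor$ blocks, gives $\Delta^{2} \gtrsim n \log K$. For a second prior, put $K-1$ nodes in singleton blocks. Give the pairs among them independent uniform values in $\{0,1\}$, and give all other pairs the value $1/2$. Then $\Pr_{\mu} = \Pr_{\theta^{0}}$ and $\Delta^{2} = (K-1)(K-2)/8$. The two bounds together prove the claim. \qed

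\subsection{Proof of Theorem \ref{thm: holder}}

For every $J \leq n$,
\begin{equation}
\{ \theta \in \Theta(J) : \max_{e} |\theta_{e} - 1/2| \leq MJ^{-\alpha}/2 \} \subset \mH(\alpha) \subset \Theta(J,MJ^{-\alpha}).
\label{eq: sandwich}
\end{equation}
For the second inclusion, cut $[0,1]$ into $J$ equal intervals. For the first, let $\xi_{i} = z_{i}/J$ and $f(a/J,b/J) = B_{ab}$, with unused entries of $B$ set to $1/2$. This function satisfies the H\"older condition on the grid. Its extension $u \mapsto \min_{v} \{ f(v) + M\| u-v \|_{\infty}^{\alpha} \}$, where $v$ runs over the grid, is an $\alpha$-H\"older graphon after clipping to $[0,1]$.

Let $k = \lceil n^{1/(1+\alpha)} \rceil$, and let
\[
K =
\begin{cases}
\lfloor \tau_{2}n/16 \rfloor & \text{if } \alpha_{0} < 1/4, \\
\lceil (n^{3}/\log n)^{1/(2+4\alpha_{0})} \rceil & \text{if } \alpha_{0} \geq 1/4.
\end{cases}
\]
For large $n$ we have $2 \leq K \leq \tau_{2}n/16$. By (\ref{eq: sandwich}) and Theorem \ref{thm: upper}, the band with $r = MK^{-\alpha_{0}}$ is honest over $\mH(\alpha_{0})$. Over $\mH(\alpha)$, its expected squared width is
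\[
\lesssim n^{-2\alpha/(1+\alpha)} + \frac{\log n}{n} + K^{-2\alpha_{0}} + \frac{K\sqrt{\log n}}{n^{3/2}}.
\]
Substituting the value of $K$ gives the stated upper bounds.

For the lower bounds, let $c>0$ be a small constant. Lemma \ref{lem: assouad} with $\delta = ck^{-\alpha}$, together with (\ref{eq: sandwich}), gives the term $n^{-2\alpha/(1+\alpha)}$. For the other term we apply Lemma \ref{lem: mixture} with $\delta^{2} = c\varphi_{n}(\alpha_{0})$ and the following priors.
\begin{enumerate}
\item[(a)] If $\alpha_{0} \leq 1/4$, let $\theta_{e} = 1/2 \pm \delta$ with independent uniform signs. Then $\Pr_{\mu} = \Pr_{\theta^{0}}$. We take $J=n$.
\item[(b)] If $1/4 < \alpha_{0} < 1$, use the prior from the proof of Theorem \ref{thm: block} with $J=K$ blocks. Here $J \leq n/(\log n)^{2}$ for large $n$, and $\psi_{n}(J) \asymp J^{-2\alpha_{0}} \asymp \varphi_{n}(\alpha_{0})$.
\item[(c)] If $\alpha_{0}=1$, use the same prior with $J = \lceil n^{1/4} \rceil$ blocks. Here $\psi_{n}(J) \asymp \varphi_{n}(1) = o(J^{-2})$.
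\end{enumerate}
In each case $\delta \leq MJ^{-\alpha_{0}}/2$ for small $c$, so the prior is supported on $\mH(\alpha_{0})$ by (\ref{eq: sandwich}). \qed

\subsection{Proof of Theorem \ref{thm: uniform}}

The upper bound follows by applying Theorem \ref{thm: holder} conditionally on $\xi$. For the lower bound, choose $\nu \in (0,1)$ such that $(1-\nu)^{2} > \max \{ 4\tau_{2}, 2(\tau_{1}+\tau_{2}) \}$. Let $\omega: \mathbb{R} \to [-1,1]$ be Lipschitz and vanish outside $(0,1)$, with $\omega(1-x) = -\omega(x)$ and with $|\omega| = 1$ on a set of measure $1-\nu$. For a symmetric $J \times J$ matrix $B$ with entries in $[-1,1]$, put
\[
f_{B}(x,x') = \frac12 + \delta \sum_{a,b=1}^{J} B_{ab}\, \omega(Jx-a+1)\, \omega(Jx'-b+1).
\]
This function has oscillation at most $2\delta$ and Lipschitz constant $\lesssim \delta J$. It is therefore an $\alpha$-H\"older graphon when $\delta J^{\alpha}$ is below a small constant. Each node has a label $a = \lceil J\xi_{i} \rceil$, and the value $\omega(J\xi_{i}-a+1)$ gives it a sign and a magnitude. (If the magnitude is zero, choose the sign at random.) These three variables are independent, and the label and the sign are uniform.

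\textbf{Step 1}. To obtain the first term, take $J = k = \lceil n^{1/(1+\alpha)} \rceil$ and $\delta = ck^{-\alpha}$. Let $B_{ab}$, $a \leq b$, be independent uniform signs. We repeat the proof of Lemma \ref{lem: assouad} conditionally on $\xi$. With probability $(1-\nu)^{2}$ both nodes of a given pair $e$ have magnitude one, and then flipping the relevant entry of $B$ changes $\theta_{e}$ by $2\delta$. The expected number of pairs affected by the flip is at most $Cn^{2}/k^{2}$. By Pinsker's and Jensen's inequalities, the expected total variation distance is at most $C\delta n/k \leq Cc$. The expected mean width is thus at least $2\delta \{ (1-\nu)^{2} - 2(\tau_{1}+\tau_{2}) - Cc \}$, which is $\gtrsim \delta$ for small $c$.

\textbf{Step 2}. To obtain the second term, take $\delta$ and the number of blocks from case (b) or (c) of the preceding proof, with $c$ small. Let $L$ and $S$ be given by Lemma \ref{lem: detection}, and set
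\[
J = 2L, \qquad B = \begin{pmatrix} 0 & S \\ S^{T} & 0 \end{pmatrix}.
\]
Then $f_{B}$ is an $\alpha_{0}$-H\"older graphon. The events $\{ \xi_{i} \leq 1/2 \}$ divide the nodes into two sides. Given the sides and the magnitudes, the edges across the sides can be generated from a subarray of the array in Lemma \ref{lem: detection}. We keep each entry with probability equal to the product of the two magnitudes, and otherwise replace it by a fair coin. All remaining edges are fair coins. This operation preserves the null law, so the law of $A$ is within total variation distance $1/8$ of $\Pr_{\theta^{0}}$.

Finally, the fraction of pairs with $|\theta_{e}-1/2| = \delta$ converges in probability to $(1-\nu)^{2}/2 > 2\tau_{2}$. The proof of Lemma \ref{lem: mixture} therefore applies, with the fraction $1/2$ replaced by a constant between $2\tau_{2}$ and $(1-\nu)^{2}/2$, and with an additional error probability tending to zero. It shows that the expected mean width at $f \equiv 1/2$ is $\gtrsim \delta \asymp \varphi_{n}(\alpha_{0})^{1/2}$. \qed

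\end{document}
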